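# The effective number of hypotheses in a Vapnik–Chervonenkis class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catoni's VC bound loses a factor $(1+1/q)^2$ to a shadow sample of size $qn$, and contains a term $d\log n$. We remove both losses, with explicit constants, for independent observations that need not be identically distributed. One consequence is $\mathbb E\sup(R-r)\le1.95\sqrt{d/n}$. For i.i.d. observations we prove a VC inequality with the exact binomial tail and the growth function of only a double sample. We also determine the worst-case probability of a relative deviation $\gamma$ in dimension $d$: it is $\Theta(n\gamma^2/d)^d$ times the probability for a single hypothesis.

## 1. Setting and previous results

Let $Z_1,\dots,Z_n$ be independent with laws $P_1,\dots,P_n$, and put $P=\frac1n\sum_iP_i$. Let $\mathcal F$ be a countable class of measurable $\{0,1\}$-valued functions, and write
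$$r(f)=\frac1n\sum_{i=1}^nf(Z_i),\qquad R(f)=Pf .$$
In classification, $\mathcal F$ is the class of loss functions. For binary labels it has the same VC dimension as the class of classifiers.

Let $\mathcal N(x_1,\dots,x_m)$ be the number of restrictions of $\mathcal F$ to these points, and let $\Pi(m)$ be its maximum. In statements involving $d$, the VC dimension is at most $d$ and $1\le d\le n$. We write $\mathrm{kl}(a\|b)$ for the binary relative entropy, and
$$B(k,p)=\mathbb P\{\mathrm{Bin}(n,p)\le k\},\qquad \Phi(p)=(p\wedge\tfrac12)\bigl(1-(p\wedge\tfrac12)\bigr).$$

**Bounds by ghost samples.** Catoni [1, Theorem 4.6, with the entropy estimate of Theorem 4.2] proved that, for each integer $q\ge1$, with probability at least $1-\epsilon$, all $f$ satisfy
$$R(f)-r(f)\le\sqrt{\frac{2\Phi(R(f))\,d'}{n}},\qquad d'=\Bigl(1+\frac1q\Bigr)^2\Bigl(d\log\frac{e(q+1)n}{d}+\log\frac1\epsilon\Bigr).\tag{1}$$
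The remaining results in this section concern i.i.d. data.

- The numerically strongest bound I know is that of Leboeuf, LeBlanc and Marchand [2]. It inverts a hypergeometric tail at level $\epsilon/(4\Pi(n+m))$, where $m$ is the ghost sample size. When $r=0$ it yields $R\le(1+n/m)\,n^{-1}\log(4\Pi(n+m)/\epsilon)$.
- Portier [3] recently proved $\mathbb P\{\exists f:R-r>t\sqrt{R/n}\}\le\frac32\Pi(2n)e^{-t^2/4}$. This exponent is half of the one for a single function.
- Devroye [4] obtained Hoeffding's exponent at the price of $\Pi(n^2)$. Vayatis [5] obtained the Chernoff exponent with a prefactor polynomial in $n$.

**Bounds by chaining.** Talagrand [6], combined with Haussler's packing bound [7], gives
$$\mathbb P\{\sup|R-r|\ge t\}\le \frac{C}{t\sqrt n}\Bigl(\frac{Cnt^2}{d}\Bigr)^de^{-2nt^2}\qquad(nt^2\ge Cd),$$
with $C$ unspecified. Li, Long and Srinivasan [8] found the optimal order of relative deviations, up to a constant factor in the exponent. Explicit chaining constants have been large. For instance, Aistleitner's bound [9] on $\mathbb E\sup|R-r|$ exceeds $60\sqrt{d/n}$.

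## 2. Results

For $\lambda>0$ and bounded measurable $u$, define
$$G_\lambda(u)=-\lambda\sum_{i=1}^nu(Z_i)-n\log Pe^{-\lambda u},\qquad S_\lambda=\mathbb E\sup_{f\in\mathcal F}e^{G_\lambda(f)} .$$
For $f\in\mathcal F$ we have $G_\lambda(f)=-n\lambda r-n\log(1-R+Re^{-\lambda})$. A single function has $\mathbb Ee^{G_\lambda}\le1$, which is Chernoff's bound. So $S_\lambda$ is the price of making Chernoff's bound uniform.

**Theorem 1 (independent data).**

**(a)** Let $T_1,\dots,T_n$ be independent geometric variables on $\{0,1,\dots\}$ with mean $e^\lambda-1$. Let $\Xi_\lambda$ consist of $T_i$ independent draws from each $P_i$. For every class, $S_\lambda\le\mathbb E\,\mathcal N(\Xi_\lambda)$. In dimension $d$,
$$S_\lambda\le\sum_{j=0}^d\frac{M^j}{j!},\qquad M=\Bigl(n+\frac d2\Bigr)(e^\lambda-1).$$

**(b)** For $0<\lambda\le5$,
$$S_\lambda\le K(\lambda):=\Bigl(36\max\Bigl\{2,\frac{n\lambda^2}{d}\Bigr\}\Bigr)^d .$$

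The next theorem is the direct improvement of (1).

**Theorem 2 (independent data).** Let $0<\epsilon<1$. With probability at least $1-\epsilon$, both statements below hold for all $f\in\mathcal F$.

**(a)** For all $\lambda\in[\sqrt{2d/n},5]$, we have $G_\lambda(f)\le D_\lambda+3\log D_\lambda$, where $D_\lambda=\log(K(\lambda)/\epsilon)$.

**(b)** If $R(f)>0$, then, with $\Phi=\Phi(R(f))$,
$$R(f)-r(f)\le\sqrt{\frac{2\Phi\,(D+3\log D)}{n}},\qquad D=\log\frac1\epsilon+d\log\Bigl[\frac{160}{\Phi}\Bigl(7+\log\frac1\Phi+\frac1d\log\frac1\epsilon\Bigr)\Bigr].$$

Part (b) keeps Catoni's variance term and has no shadow-sample factor. Its complexity term does not depend on $n$.

**Corollary 3 (independent data).**

**(a)** If $0<a<b<1$ and $\lambda=\log\frac{b(1-a)}{a(1-b)}\le5$, then
$$\mathbb P\{\exists f:r(f)\le a,\ R(f)\ge b\}\le K(\lambda)\,e^{-n\,\mathrm{kl}(a\|b)}.$$

**(b)** If $t\ge\sqrt{d/(8n)}$, then $\mathbb P\{\sup(R-r)\ge t\}\le(576\,nt^2/d)^d\,e^{-2nt^2}$.

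**(c)** $\mathbb E\sup(R-r)\le1.95\sqrt{d/n}$ and $\mathbb E\sup|R-r|\le2.06\sqrt{d/n}$.

For i.i.d. data the Chernoff bound can be replaced by the exact binomial tail.

**Theorem 4 (i.i.d. data, any class).** Let $0<b<1$, and let $k\ge0$ and $N\ge n/(1-b)$ be integers. With $X_1,X_2,\dots$ i.i.d. of law $P$,
$$\mathbb P\{\exists f:nr(f)\le k,\ R(f)\ge b\}\le4\,\mathbb E\,\mathcal N(X_1,\dots,X_N)\;B(k,b).$$

For $b\le\frac12$ one can take $N=2n$. Thus Vapnik's prefactor $4\Pi(2n)$ is compatible with no loss in the tail. For example, with probability at least $1-\epsilon$, every $f$ with $r(f)=0$ has $R(f)\le n^{-1}\log(4\Pi(2n)/\epsilon)$, provided this number is at most $\frac12$. The factor $1+n/m$ of [2] disappears.

**Theorem 5 (the worst case).** Let $0<b\le\frac12$, and let $0\le k<nb$ be an integer. Put
$$\gamma=1-\frac{k}{nb},\qquad y=\frac{n\gamma^2}{d}.$$
Let $p^*$ be the supremum of $\mathbb P\{\exists f:nr(f)\le k,\ R(f)\ge b\}$ over all i.i.d. laws and all classes of VC dimension at most $d$. Then
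$$\frac12\Bigl(\frac y{144}\Bigr)^d\ \le\ \frac{p^*}{B(k,b)}\ \le\ 10\,(3600\,y)^d .$$
The upper bound holds if $y\ge1$. The lower bound holds if $y\ge36$ and $by\ge13\log y$.

The upper bound on $p^*$ is below $1$ only if $by>\frac14\log(3600y)$, by (9) below and $\mathrm{kl}(k/n\|b)\le2b\gamma^2$. So the lower bound covers the whole nontrivial range, up to a constant factor in $n$.

**Catoni's example.** For $n=1000$, $d=10$, $\epsilon=0.01$ and $r=0.2$, the best inductive bound in [1] is $R\le0.4213$. Apply Theorem 1(a) with $e^\lambda=9/4$, fixed in advance as $q$ is in (1). Then $M=1256.25$ and $\log(S_\lambda/\epsilon)<60.9$. Markov's inequality gives
$$-\log(1-\tfrac59R)\le0.2\log\tfrac94+0.0609<\log\tfrac54,$$
so $R<0.36$ under the same hypotheses.

**Scope.** The numerical constants are not claimed to be optimal. Theorem 1(a) is better than 1(b) for moderate $\lambda$, while 1(b) removes $\log n$. Corollary 3(b) lacks Talagrand's factor $1/(t\sqrt n)$. In Theorem 5 the corresponding factor is contained in $B(k,b)$.

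**Origin of the methods.** For i.i.d. data $S_\lambda$ is a Shtarkov sum; see [10] for its use in learning theory. Lemma 6 is a form of the data-processing inequality for maximal leakage [11]. Chaining under a change of measure follows the spirit of [12, 13]. The use of predictions from a random sample to approximate a VC class goes back to [7].

## 3. Tools

By monotone convergence, it suffices to prove the upper bounds in Theorems 1, 4 and 5 for finite classes. We break ties by a fixed ordering of the class. Three published facts are used.

**Sauer's lemma [14].** We have $\Pi(s)\le\sum_{j\le d}\binom sj$. Hence, for real $M\ge\max(s,d)$,
$$\Pi(s)\le\sum_{j\le d}M^j/j!\le(eM/d)^d .$$

**One-inclusion prediction [15].** For each $s$ there is a rule that maps $(X_i,f(X_i))_{i\le s}$ to a $\{0,1\}$-valued function $\hat f_s$ with the following property. For $X_i$ i.i.d. of law $P$ and every $f\in\mathcal F$,
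$$\mathbb E\,P|\hat f_s-f|\le d/(s+1).$$

**Binomial medians [16].** If $W\sim\mathrm{Bin}(m,p)$, then $\mathbb P\{W\ge\lfloor mp\rfloor\}\ge\frac12$ and $\mathbb P\{W\le\lceil mp\rceil\}\ge\frac12$.

We also need two elementary observations. The AM–GM inequality gives
$$e^{G_\lambda(u)}\le\prod_{i=1}^n\frac{e^{-\lambda u(Z_i)}}{P_ie^{-\lambda u}},\qquad\text{so}\qquad\mathbb Ee^{G_\lambda(u)}\le1.\tag{2}$$
The second derivative of $\lambda\mapsto\log(1-R+Re^{-\lambda})$ equals $p(1-p)$ for some $p\in[0,R]$, so it lies in $[0,\Phi(R)]$. Hence $G_\lambda(f)$ is concave in $\lambda$, vanishes at $\lambda=0$, and satisfies
$$G_\lambda(f)\ge n\lambda(R-r)-\tfrac12n\lambda^2\Phi(R).\tag{3}$$

## 4. Simulation in place of symmetrization

**Lemma 6.** Let $(L_f)$ be a finite family of nonnegative measurable functions on a probability space $(\Omega,\mu)$. Suppose that random elements $W_f\in\Omega\cup\{\text{fail}\}$ are defined on a common probability space, and that $\mathbb P\{W_f\in A\}\ge\int_AL_f\,d\mu$ for all measurable $A\subseteq\Omega$. Then $\int\max_fL_f\,d\mu$ is at most the expected number of distinct values among the $W_f$.

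*Proof.* Let $A_f$ be the set where $f$ is the first maximizer of $L_f$. Then
$$\int\max_fL_f\,d\mu=\sum_f\int_{A_f}L_f\,d\mu\le\mathbb E\sum_f\mathbf 1\{W_f\in A_f\}.$$
The sets $A_f$ are disjoint, so the $W_f$ counted in the last sum are distinct. ∎

**Lemma 7.** Fix points $x_1,\dots,x_s$, with $s\ge0$. Let $(g_f)_{f\in\mathcal F}$ be measurable functions with values in a common interval $[c,c+\rho]$. Suppose $g_f(x)=g_{f'}(x)$ whenever $f$ and $f'$ agree at $x_1,\dots,x_s,x$. Then
$$\mathbb E\max_f\prod_{i=1}^n\frac{e^{-g_f(Z_i)}}{P_ie^{-g_f}}\le\mathbb E\,\mathcal N(x_1,\dots,x_s,\Xi_\rho).$$
In dimension $d$, the right side is at most $\sum_{j\le d}M^j/j!$, where $M=s+(n+d/2)(e^\rho-1)$.

*Proof.* Take mutually independent $X_{it}\sim P_i$ and $U_{it}$ uniform on $[0,1]$, for $i\le n$ and $t\ge1$. Let $W_{f,i}$ be the first $X_{it}$ for which $U_{it}\le e^{c-g_f(X_{it})}$. This is rejection sampling. So $W_f=(W_{f,i})_{i\le n}$ has the displayed product as its density with respect to $\bigotimes_iP_i$.

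Let $T_i+1$ be the first $t$ with $U_{it}\le e^{-\rho}$. Every $f$ accepts this trial. Hence $W_f$ depends on $f$ only through its values at $x_1,\dots,x_s$ and at the $X_{it}$ with $t\le T_i$. The $T_i$ are independent, geometric with mean $\theta=e^\rho-1$, and independent of the $X_{it}$. Lemma 6 gives the first claim.

For $T=\sum_iT_i$ and small $z$ we have $\mathbb E(1+z)^T=(1-\theta z)^{-n}$. For $j\le d$, AM–GM therefore gives
$$\mathbb E\binom Tj=\frac{n(n+1)\cdots(n+j-1)}{j!}\,\theta^j\le\frac{((n+d/2)\theta)^j}{j!}.$$
By Vandermonde's identity and the binomial theorem, $\mathbb E\binom{s+T}j\le M^j/j!$. Sauer's lemma finishes the proof. ∎

**Proof of Theorem 1(a).** Apply (2) and Lemma 7 with $s=0$ and $g_f=\lambda f$. ∎

**Proof of Theorem 4.** We may assume $B(k,b)<\frac14$, so $k<n$. We may also assume that $b\le R(f)<1$ for all $f$, since $R(f)=1$ implies $r(f)=1$ almost surely. Put $\beta_j(p)=\binom njp^j(1-p)^{n-j}$, and fix $j\le k$.

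Draw the sequence $(X_i)$ and an independent uniform permutation of $\{1,\dots,n\}$. For each $f$, let $t_f$ be the number of ones that precede the $(n-j)$-th zero in $f(X_1),f(X_2),\dots$. Declare success if $j\le t_f\le N-n+j$. On success, let $W_f$ consist of the first $n-j$ points with $f=0$ and the first $j$ points with $f=1$, arranged by the permutation. Otherwise let $W_f=\text{fail}$.

Then $W_f$ depends on $f$ only through its restriction to $X_1,\dots,X_N$. Success and the selected indices depend only on the labels $f(X_i)$. So, given success, $W_f$ has the law of $(Z_1,\dots,Z_n)$ conditioned on $nr(f)=j$. The success probability is $\sigma(R(f))$, where
$$\sigma(p)=\sum_{t=j}^{N-n+j}\binom{n-j+t-1}{t}p^t(1-p)^{n-j}.$$

The ratio $\sigma(p)/\beta_j(p)$ is a polynomial with nonnegative coefficients, so it is nondecreasing in $p$. If $t_f<j$, the first $n$ labels contain at most $j$ ones. Therefore
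$$\sigma(b)\ge\mathbb P\{\mathrm{Bin}(N,1-b)\ge n-j\}-B(j,b)\ge\tfrac12-\tfrac14 .$$
It follows that Lemma 6 applies with $\mu=P^{\otimes n}$ and $L_f=\mathbf 1\{nr(f)=j\}/(4\beta_j(b))$. It gives
$$\mathbb P\{\exists f:nr(f)=j\}\le4\beta_j(b)\,\mathbb E\,\mathcal N(X_1,\dots,X_N).$$
Sum over $j\le k$. ∎

## 5. Chaining without loss in the exponent

We prove Theorem 1(b).

First let $1\le\lambda\le5$. The function $(e^\lambda-1)/\lambda^2$ is convex and is below $6$ at both endpoints. So $d\le M\le9n\lambda^2$ in Theorem 1(a), and $S_\lambda\le(9en\lambda^2/d)^d\le K(\lambda)$.

Now let $\lambda<1$, and write $G=G_\lambda$. Put
$$\bar n=\max\{n,2d/\lambda^2\},\qquad v=\bar n\lambda^2/d,\qquad\varphi(\tau)=e^\tau-1-\tau,\qquad\chi(\tau)=\int_0^\tau te^t\,dt .$$
For $\tau\ge0$ we have
$$\tau^2/2\le\varphi(\tau)\le\chi(\tau)=e^\tau\varphi(-\tau).$$
The function $2\chi(\tau)/\tau^2=\int_0^12te^{\tau t}dt$ is log-convex, with value $1$ at $\tau=0$ and value $2$ at $\tau=1$. Hence
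$$\chi(\tau)\le2^\tau\tau^2/2\qquad(0\le\tau\le1).\tag{4}$$

**Step 1: write $f$ as an average of simpler functions.** Let $X_1,X_2,\dots$ be i.i.d. of law $P$, independent of the data. For $\lambda\le w\le1$, put
$$s(w)=\lfloor\bar n\chi(\lambda/w)\rfloor,\qquad m_w=\hat f_{s(w)}.$$
The function $s$ is nonincreasing, and $d\le s(w)\le\bar n$. For $0<w<\lambda$, put $m_w=f$. Define
$$\delta_w=f-m_w,\qquad J_w=\int_w^1\frac{\delta_t}{t^2}\,dt,$$
$$u_w=u_w^f=\frac{m_w}w-\int_w^1\frac{m_t}{t^2}\,dt=f+J_w-\frac{\delta_w}w .$$
At every point of the sample space, and for all but finitely many $w$,
$$\frac{d}{dw}\bigl[w(f+J_w)\bigr]=u_w,\qquad\frac d{dw}\bigl[we^{-\lambda(f+J_w)}\bigr]=e^{-\lambda(f+J_w)}\Bigl(1+\frac{\lambda\delta_w}w\Bigr).$$
The function $w\mapsto J_w$ is continuous and bounded, and $J_1=0$. Integrating gives
$$\int_0^1u_w\,dw=f,\qquad\int_0^1e^{-\lambda u_w}dw-e^{-\lambda f}=\int_\lambda^1e^{-\lambda(f+J_w)}\varphi\Bigl(\frac{\lambda\delta_w}w\Bigr)dw.\tag{5}$$

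**Step 2: bound the error.** Put $\tau=\lambda/w$. The last integrand in (5) is at most $e^{-\lambda}\chi(\tau)|\delta_w|$, as the three cases show.

- If $\delta_w=0$, it vanishes.
- If $\delta_w=1$, then $f=1$ and $J_w\ge0$. The integrand is at most $e^{-\lambda}\varphi(\tau)$.
- If $\delta_w=-1$, then $f=0$ and $J_w\ge1-1/w$. The integrand is at most $e^{\tau-\lambda}\varphi(-\tau)$.

Apply $\log x\le x-1$ to $x=Pe^{-\lambda u_w}/Pe^{-\lambda f}$, and use $Pe^{-\lambda f}\ge e^{-\lambda}$. With (5), this gives
$$G(f)\le\int_0^1G(u_w^f)\,dw+n\int_\lambda^1\chi(\lambda/w)\,P|\hat f_{s(w)}-f|\,dw.\tag{6}$$
For each $f$, the one-inclusion bound shows that the last term has mean at most $(1-\lambda)d$ over $(X_i)$, because $s(w)+1\ge n\chi(\lambda/w)$.

**Step 3: bound the complexity at each level.** Fix the sequence $(X_i)$, and put $H_w=\log\mathbb E_Z\max_fe^{G(u_w^f)}$.

For $w\ge\lambda$, the function $u_w^f$ is determined by the restriction of $f$ to $X_1,\dots,X_{s(w)}$. By (2) and Sauer's lemma,
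$$H_w\le d\log\bigl(e\bar n\chi(\lambda/w)/d\bigr).\tag{7}$$

For $w<\lambda$,
$$\lambda u_w^f=f-\lambda\int_\lambda^1m_t\,t^{-2}dt\in[-1,1].$$
Lemma 7 applies to these functions, with $\rho=2$ and the points $X_1,\dots,X_{s(\lambda)}$. Since $\bar n\ge2d$, it has $M\le\bar n+\frac54\bar n(e^2-1)<9\bar n$. Since $9e<e^4/2$, we get from (2) that
$$H_w\le d\log\bigl(e^4\bar n/(2d)\bigr).\tag{8}$$

**Step 4: combine the levels.** Let $F=F(Z_1,\dots,Z_n)$ maximize $G$ over $\mathcal F$. Define a law $Q$ for the data by $dQ/d\mathbb P=e^{G(F)}/S_\lambda$. Its relative entropy is
$$\kappa=\mathbb E_QG(F)-\log S_\lambda .$$
By Jensen's inequality, $\mathbb E_QV\le\kappa+\log\mathbb Ee^V$ for every bounded $V$. In particular, $\mathbb E_QG(u_w^F)\le\kappa+H_w$ for every fixed sequence $(X_i)$.

Put $f=F$ in (6), and average over $Q$ and over the independent sequence $(X_i)$. The term $\kappa$ cancels. Step 2, (7) and (8) give
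$$\frac{\log S_\lambda}d\le\int_\lambda^1\log\frac{e^2\bar n\chi(\lambda/w)}d\,dw+\lambda\log\frac{e^4v}{2\lambda^2}.$$
By (4), the integrand is at most $\log(e^2v/2)-2\log w+(\lambda/w)\log2$. Also $\int_\lambda^1(-2\log w)\,dw=2(1-\lambda)+2\lambda\log\lambda$. Therefore
$$\frac{\log S_\lambda}d\le\log\frac{e^4v}2+\lambda\log\frac1\lambda\cdot\log2\le\log\frac{2^{1/e}e^4v}2<\log(36v).$$
Since $v=\max\{2,n\lambda^2/d\}$, this proves Theorem 1(b). ∎

## 6. Proofs of Theorem 2 and Corollary 3

**Theorem 2(a).** As in [1, Section 4], we average over the parameter. Put $t_0=\sqrt{2d/n}$, $\ell(t)=d^{-1}\log K(t)$ and
$$\pi(t)=\frac5{\max(t,t_0)\,\ell(t)^2}.$$
Then $\int_0^\infty\pi=5\bigl((\log72)^{-2}+(2\log72)^{-1}\bigr)<1$. By Theorem 1(b) and Markov's inequality, with probability at least $1-\epsilon$,
$$\int_0^5\sup_fe^{G_t(f)}\,\frac{\pi(t)}{K(t)}\,dt\le\frac1\epsilon .$$

On this event, take $f$ and $\lambda\in[t_0,5]$ with $g=G_\lambda(f)>0$. Concavity gives $G_t(f)\ge tg/\lambda$ for $t\le\lambda$, and $\pi/K$ is nonincreasing. Restricting the integral to $[0,\lambda]$ gives
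$$\frac{e^g-1}g\le\frac{\ell(\lambda)^2K(\lambda)}{5\epsilon}\le\frac{D_\lambda^2e^{D_\lambda}}5 .$$
The left side increases with $g$. We have $D_\lambda>4$ and $D_\lambda+3\log D_\lambda\le3D_\lambda$. So at $g=D_\lambda+3\log D_\lambda$ the left side is at least $(D_\lambda^3e^{D_\lambda}-1)/(3D_\lambda)$, which exceeds the right side. This proves (a).

**Theorem 2(b).** Put $x=\log(1/\Phi)+d^{-1}\log(1/\epsilon)$, so that $D=d\,[x+\log(160(x+7))]$. Put
$$A=D+3\log D,\qquad\lambda=\sqrt{2A/(n\Phi)}\ge t_0 .$$
Since $D\ge7$, we have $A\le2D$. The claim is that $R-r\le\lambda\Phi$. This is trivial if $\lambda>4$, because $R\le4\Phi$. So assume $\lambda\le4$.

The tangent line at $x=2$ gives $\log(160(x+7))\le7.06+x/9$. Hence
$$72A/d\le144\,(10x/9+7.06)\le160(x+7).$$
Consequently $D_\lambda=d\,[x+\log(72A/d)]\le D$, and (a) gives $G_\lambda(f)\le A$. By (3),
$$R-r\le\frac{\lambda\Phi}2+\frac A{n\lambda}=\lambda\Phi .\qquad∎$$

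**Corollary 3.** For (a), $G_\lambda$ decreases in $r$, increases in $R$, and equals $n\,\mathrm{kl}(a\|b)$ at $(r,R)=(a,b)$. Apply Markov's inequality.

For the other parts, (3) and $\Phi\le\frac14$ give
$$\mathbb E\,e^{n\lambda\sup(R-r)}\le K(\lambda)\,e^{n\lambda^2/8}\qquad(0<\lambda\le5).$$
For (b), we may assume $t\le1$; take $\lambda=4t$.

Part (c) is trivial if $n<1.6d$. Otherwise take $\lambda=\sqrt{40d/n}\le5$. Jensen's inequality gives the constant $(\log1440+5)/\sqrt{40}<1.95$. For the absolute value, add the same moment bound for the class $\{1-f:f\in\mathcal F\}$. This increases the constant by at most $(\log2)/\sqrt{40}<0.11$. ∎

## 7. Proof of Theorem 5

### Upper bound

Put $a=k/n$ and $V=(3600y)^d$. If $\gamma>\frac14$, Theorem 4 gives
$$p^*\le4(2en/d)^dB(k,b)\le4V\,B(k,b).$$
So assume $\gamma\le\frac14$. Put
$$a'=b(1-2\gamma),\qquad b'=b(1+\gamma),\qquad\lambda=\log\frac{b'(1-a')}{a'(1-b')}.$$
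Since $a'\ge b/2$ and $1-b'\ge\frac38$,
$$\lambda\le\frac{3b\gamma}{a'}+\frac{3b\gamma}{1-b'}\le10\gamma\le2.5 .$$
Thus $K(t)\le V$ for all $t\le\lambda$.

*Larger deviations.* We have $B(k,a)\ge\frac12$. Data processing for relative entropy gives
$$n\,\mathrm{kl}(a\|b)\ge\mathrm{kl}\bigl(B(k,a)\,\|\,B(k,b)\bigr)\ge\tfrac12\log\frac1{B(k,b)}-\log2,$$
that is,
$$e^{-2n\,\mathrm{kl}(a\|b)}\le4B(k,b).\tag{9}$$
Now $a$ is the midpoint of $[a',b]$ and $b$ is the midpoint of $[a,b']$. By convexity, both $\mathrm{kl}(a'\|b)$ and $\mathrm{kl}(a\|b')$ are at least $2\,\mathrm{kl}(a\|b)$. By Corollary 3(a) and (9), each of the events
$$\{\exists f:r\le a',\ R\ge b\},\qquad\{\exists f:r\le a,\ R\ge b'\}$$
has probability at most $4V\,B(k,b)$.

*The remaining event.* Let $\mathcal F'=\{f:b\le R(f)<b'\}$ and $j_0=\lceil na'\rceil$. It remains to bound the probability that $j_0\le\min_{\mathcal F'}nr\le k$. Let $A_f$ be the event that $f$ is the first minimizer of $r$ in $\mathcal F'$, and put
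$$c_f(j)=\mathbb P\{A_f\mid nr(f)=j\}.$$

The function $c_f$ is nonincreasing. To see this, replace a uniformly chosen sample point with $f=1$ by an independent draw from $P(\cdot\mid f=0)$. This turns the conditional law at $j$ into the conditional law at $j-1$. It lowers $nr(f)$ by one and every other count by at most one, so it preserves $A_f$.

Under the density $e^{G_\lambda(f)}$, the count $nr(f)$ is binomial with parameter
$$a_f=\frac{R(f)e^{-\lambda}}{1-R(f)+R(f)e^{-\lambda}}\le a'.$$
The conditional law of the sample given this count is unchanged. By the median bound,
$$V\ge S_\lambda\ge\sum_{f\in\mathcal F'}\mathbb E\bigl[\mathbf 1_{A_f}e^{G_\lambda(f)}\bigr]=\sum_{f\in\mathcal F'}\mathbb E\,c_f(\mathrm{Bin}(n,a_f))\ge\frac12\sum_{f\in\mathcal F'}c_f(j_0).$$
The remaining event therefore has probability at most
$$\sum_{f\in\mathcal F'}c_f(j_0)\,B(k,R(f))\le2V\,B(k,b).$$
The three contributions add up to $10V\,B(k,b)$.

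### Lower bound

*Construction.* Let $M=2^L$ be the power of two with $y/36<M\le y/18$, and put $\eta=1/(4Md)$. Take $d$ disjoint complete binary trees of depth $L$. The sample space consists of:

- the edges of the trees, each of mass $\eta$;
- a point $o$ of mass $b-dL\eta$;
- one further point carrying the remaining mass.

These masses are nonnegative. Indeed, the edges have total mass below $\frac12$, and
$$dL\eta=\frac L{4M}\le\frac{9\log_2y}y\le\frac{13\log y}y\le b\le\frac12 .$$

A member of $\mathcal F$ is the indicator of a set consisting of $o$ and one root-to-leaf path in each tree. There are $M^d$ members, and each has $R(f)=b$. No two edges of one tree are shattered: either no path contains both, or every path containing the deeper one contains the other. So the VC dimension is at most $d$.

*A function with few errors has few competitors.* Identify functions with sets. Fix $f$ and condition on $nr(f)=j$, where $j\le k$. Suppose that $g\setminus f$, and hence also $f\setminus g$, consists of $l$ edges. Let $Y_0$ and $Y_1$ count the sample points in $g\setminus f$ and $f\setminus g$ respectively. Conditionally, they are independent binomial variables with
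$$\mathbb EY_0\ge n\eta l,\qquad\mathbb EY_1\le(1-\gamma)n\eta l .$$
With $z=1+\gamma/2$, the conditional probability that $r(g)\le r(f)$ is at most
$$\mathbb Ez^{Y_1-Y_0}\le\exp\bigl(n\eta l\,(z-1)(1-\gamma-1/z)\bigr)\le e^{-n\eta l\gamma^2/4}=e^{-ly/(16M)}\le3^{-l}.$$

In one tree, exactly $2^{l-1}$ paths have $l$ edges outside a given path, for $1\le l\le L$. So $N_f=\#\{g:r(g)\le r(f)\}$ satisfies
$$\mathbb E[N_f\mid nr(f)\le k]\le\Bigl(1+\sum_{l\ge1}2^{l-1}3^{-l}\Bigr)^d=2^d .$$

*Counting.* List the functions in increasing order of $r$. The $i$-th one has $N_f\ge i$, and $\sum_ii^{-2}<2$. Hence
$$\mathbf 1\{\exists f:nr(f)\le k\}\ge\frac12\sum_f\mathbf 1\{nr(f)\le k\}\,N_f^{-2}.$$
Take expectations and apply Jensen's inequality conditionally on $nr(f)\le k$. This gives
$$p^*\ge\tfrac12M^d\,4^{-d}B(k,b)\ge\tfrac12(y/144)^dB(k,b).\qquad∎$$

## References

1. O. Catoni, *Improved Vapnik Cervonenkis bounds*, arXiv:math/0410280 (2004).
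2. J.-S. Leboeuf, F. LeBlanc, M. Marchand, *Improving generalization bounds for VC classes using the hypergeometric tail inversion*, arXiv:2111.00062 (2021).
3. F. Portier, *A uniform relative deviation inequality for VC-subgraph classes*, arXiv:2607.11719 (2026).
4. L. Devroye, *Bounds for the uniform deviation of empirical measures*, J. Multivariate Anal. 12 (1982).
5. N. Vayatis, *Exact rates in Vapnik–Chervonenkis bounds*, Ann. Inst. H. Poincaré Probab. Statist. 39 (2003).
6. M. Talagrand, *Sharper bounds for Gaussian and empirical processes*, Ann. Probab. 22 (1994).
7. D. Haussler, *Sphere packing numbers for subsets of the Boolean n-cube with bounded Vapnik–Chervonenkis dimension*, J. Combin. Theory Ser. A 69 (1995).
8. Y. Li, P. M. Long, A. Srinivasan, *Improved bounds on the sample complexity of learning*, J. Comput. System Sci. 62 (2001).
9. C. Aistleitner, *Fully explicit large deviation inequalities for empirical processes with applications to information-based complexity*, arXiv:1504.00143 (2015).
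10. P. Grünwald, N. Mehta, *A tight excess risk bound via a unified PAC-Bayesian–Rademacher–Shtarkov–MDL complexity*, ALT 2019.
11. I. Issa, A. B. Wagner, S. Kamath, *An operational approach to information leakage*, IEEE Trans. Inform. Theory 66 (2020).
12. J.-Y. Audibert, O. Bousquet, *Combining PAC-Bayesian and generic chaining bounds*, J. Mach. Learn. Res. 8 (2007).
13. A. Asadi, E. Abbe, S. Verdú, *Chaining mutual information and tightening generalization bounds*, NeurIPS 2018.
14. N. Sauer, *On the density of families of sets*, J. Combin. Theory Ser. A 13 (1972).
15. D. Haussler, N. Littlestone, M. K. Warmuth, *Predicting {0,1}-functions on randomly drawn points*, Inform. and Comput. 115 (1994).
16. R. Kaas, J. M. Buhrman, *Mean, median and mode in binomial distributions*, Statist. Neerlandica 34 (1980).
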